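\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eje}{Example}[section]
\newtheorem{nota}[teor]{Remark}

\def\N{\mathbb N}
\def\C{\mathbb C}
\def\OO{\mathcal O}
\def\xx{{\boldsymbol x}}
\def\yy{{\boldsymbol y}}
\def\bb{{\boldsymbol \beta}}
\def\00{{\boldsymbol 0}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Tauberian theorems in an analytic germ via curves]{Tauberian theorems for summability in an analytic germ via curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this note is to give a short proof of the tauberian theorems of Carrillo, Mozo-Fern\'andez and Sch\"afke for $k$--summability with respect to an analytic germ. A substitution $\xx=\gamma(t)+t^N\yy$, where $\gamma$ is an analytic curve, reduces them to the classical theorem in one variable. No monomialization is needed.
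\end{abstract}

\maketitle

\section{Introduction}

This note aims to show that the summation methods attached to analytic germs can be told apart by looking along a curve.

Formal solutions of analytic equations at singular points usually diverge, and in one variable many of them can be summed by $k$--summability, see \cite{Balser}. Different values of $k$ give incompatible methods: only convergent series are summable for two of them. This tauberian property underlies the theory of multisummability.

In several variables, Canalis-Durand, Mozo-Fern\'andez and Sch\"afke \cite{CDMS} studied summability in a monomial, and Mozo-Fern\'andez and Sch\"afke \cite{MS} extended it to $P$-$k$--summability for an arbitrary germ $P$. Tauberian properties for monomials appeared in \cite{CM,C}. The general case is due to Carrillo, Mozo-Fern\'andez and Sch\"afke \cite[Theorem 5.5]{CMS}: if finitely many series, summable by pairwise inequivalent methods, add up to zero, then they all converge.

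The proof in \cite{CMS}, the only one we know of, is a double induction on the number of series and on the number of blow-ups and ramifications that monomialize the germs. The monomial case requires further blow-ups to order the exponents, Gevrey estimates comparing two monomials, and a Borel analysis with parameters. The passage to one variable uses the operators $T_{P,\ell}$ of \cite{MS}, which rest on a generalized Weierstrass division and, again, on monomialization.

We replace all of this by one substitution. If $P$ vanishes to order $\nu<N$ along a curve $\gamma$, then $\xx=\gamma(t)+t^N\yy$ turns a $P$-$k$--summable series into an ordinary $k\nu$--summable series in $t$, whose coefficients are bounded functions of $\yy$ on the unit polydisk. Every coefficient of the original series reappears among those of the new one, so divergence cannot be lost. Finally, two inequivalent methods give different numbers $k\nu$ on a suitable curve. Besides basic complex analysis, we take for granted only the theorems of Weierstrass and Puiseux and the Borel--Laplace description of $k$--summability in one variable.

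The ingredients have precedents. Testing divisibility on curves is a case of the valuative criterion for integral dependence, see \cite{LT}. Testing convergence on families of lines or curves is a classical subject, see \cite{Zorn,AM,FM}. Weighted rescalings of the variables underlie the summation methods of \cite{Balser2,C}, and series in one variable with coefficients in a Banach space are already the main tool of \cite{CDMS,MS}. The grouping of terms in our induction is borrowed from \cite{CMS}.

The note is organized as follows. Section \ref{curves} contains the facts on curves that we need. Section \ref{summability} recalls $P$-$k$--summability and describes the effect of the substitution. Section \ref{tauberian} proves the tauberian properties (Theorems \ref{nosing} and \ref{main}).

\section{Remarks on analytic curves}\label{curves}

Let $\xx=(x_1,\dots,x_d)$, $\OO=\C\{\xx\}$, and let $E$ be a complex Banach space. We write $E[[\xx]]$ and $E\{\xx\}$ for the formal and the convergent series with coefficients in $E$, $D_r$ for the disk $|t|<r$, and $\OO_b(\Omega,E)$ for the Banach space of bounded holomorphic maps $\Omega\to E$. A \emph{curve} is an element $\gamma\in(t\,\C\{t\})^d$. The \emph{order} of $F\in\OO$ along $\gamma$ is
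\[
\nu_\gamma(F)=\ord_t F(\gamma(t))\in\N\cup\{\infty\}.
\]
If $F\neq0$, it is finite for a generic line $\gamma$.

\begin{lema}\label{arc}
If $F,G\in\OO\setminus\{0\}$ and $G$ does not divide $F$, then $\nu_\gamma(F)<\nu_\gamma(G)$ for some curve $\gamma$.
\end{lema}

\begin{proof}
Up to a linear change of coordinates and a unit, $G$ is a Weierstrass polynomial in $x_1$ of degree $m\geq1$. Weierstrass division gives $F=HG+R$, where $R\neq0$ is a polynomial in $x_1$ of degree less than $m$. Choose $b\in\C^{d-1}$ with $R(x_1,tb)\not\equiv0$. By Puiseux's theorem there is an integer $e\geq1$ such that
\[
G(x_1,t^eb)=\prod_{i=1}^m\bigl(x_1-\varphi_i(t)\bigr),\qquad \varphi_i\in t\,\C\{t\}.
\]
Since $R(x_1,t^eb)$ has degree less than $m$, some root $\varphi$ of $G(x_1,t^eb)$, of multiplicity $\mu$, has multiplicity $\mu'<\mu$ in $R(x_1,t^eb)$, possibly $\mu'=0$. Write $R(x_1,t^eb)=(x_1-\varphi(t))^{\mu'}S(x_1,t)$, so that $c=\ord_t S(\varphi(t),t)$ is finite. Along $\gamma(t)=(\varphi(t)+t^{c+1},t^eb)$ we have
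\[
\nu_\gamma(R)=\mu'(c+1)+c<\mu(c+1)\leq\nu_\gamma(G),
\]
and therefore $\nu_\gamma(F)=\nu_\gamma(R)<\nu_\gamma(G)$.
\end{proof}

By a \emph{couple} $(P,1/k)$ we always mean a germ $P\in\OO\setminus\{0\}$ with $P(\00)=0$ together with a real number $k>0$. Following \cite{CMS}, two couples are \emph{equivalent}, $(P_1,1/k_1)\sim(P_2,1/k_2)$, if there are positive integers $p_1,p_2$ and a unit $U\in\OO$ with
\[
p_1/k_1=p_2/k_2,\qquad P_1^{p_1}=U\,P_2^{p_2}.
\]

\begin{lema}\label{separate}
Let $(P_j,1/k_j)$, $j=1,\dots,n$, be couples, the first two being inequivalent. There is a curve $\gamma$ such that all $\nu_\gamma(P_j)$ are finite and $k_1\nu_\gamma(P_1)\neq k_2\nu_\gamma(P_2)$.
\end{lema}

\begin{proof}
Put $W=P_1\cdots P_n$. If $k_1/k_2$ is irrational, any line with $\nu_\gamma(W)<\infty$ will do. Otherwise write $k_1/k_2=p_1/p_2$ with positive integers $p_1,p_2$. The germs $P_1^{p_1}$ and $P_2^{p_2}$ do not differ by a unit, so by symmetry we may assume that $WP_2^{p_2}$ does not divide $WP_1^{p_1}$. Lemma \ref{arc} gives a curve with
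\[
\nu_\gamma(W)+p_1\nu_\gamma(P_1)<\nu_\gamma(W)+p_2\nu_\gamma(P_2).
\]
The strict inequality forces $\nu_\gamma(W)<\infty$, and then $k_1\nu_\gamma(P_1)<k_2\nu_\gamma(P_2)$.
\end{proof}

Given a curve $\gamma$ and an integer $N\geq1$, we set
\begin{equation}\label{Phi}
\Phi(t,\yy)=\gamma(t)+t^N\yy,\qquad B=\OO_b(D_1^d,E).
\end{equation}
For $\hat f\in E[[\xx]]$ we have $\hat f\circ\Phi=\sum_{m\geq0}c_m(\yy)t^m$ with polynomials $c_m$. We regard $\hat f\circ\Phi$ as an element of $B[[t]]$.

\begin{lema}\label{convergence}
$\hat f\in E\{\xx\}$ if and only if $\hat f\circ\Phi\in B\{t\}$.
\end{lema}

\begin{proof}
If $\hat f$ converges, then $\hat f\circ\Phi$ is holomorphic and bounded on some $D_\rho\times D_1^d$, so it lies in $B\{t\}$. Conversely, let $\hat f=\sum a_\bb\xx^\bb$ and suppose $\|c_m\|\leq CA^m$ for all $m$. By Taylor's formula,
\[
\hat f\circ\Phi=\sum_{\bb\in\N^d}\frac{(\partial^\bb\hat f)(\gamma(t))}{\bb!}\,t^{N|\bb|}\yy^\bb .
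\]
As $\gamma(0)=\00$, the coefficient of $\yy^\bb$ in $c_{N|\bb|}$ is exactly $a_\bb$. Cauchy's inequalities give $\|a_\bb\|\leq\|c_{N|\bb|}\|\leq CA^{N|\bb|}$.
\end{proof}

\section{Summability in an analytic germ}\label{summability}

We begin with one variable. A series $\hat g=\sum c_mt^m\in E[[t]]$ is \emph{$s$--Gevrey} if $\|c_m\|\leq CA^mm!^s$ for some $C,A>0$. It is \emph{$k$--summable in the direction $\theta$} if there is a holomorphic map $g$ on a sector
\[
S(\theta,\alpha,\rho)=\{0<|t|<\rho,\ |\arg t-\theta|<\alpha\},\qquad\alpha>\pi/(2k),
\]
of the Riemann surface of the logarithm such that, for some $C,A>0$,
\[
\Bigl\|g(t)-\sum_{i<m}c_it^i\Bigr\|\leq CA^mm!^{1/k}|t|^m,\qquad t\in S(\theta,\alpha,\rho),\ m\in\N.
\]
It is \emph{$k$--summable} if this holds for all but finitely many $\theta$ modulo $2\pi$, the \emph{singular directions}. The $k$--summable series form a vector space, and they are $1/k$--Gevrey.

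For a couple $(P,1/k)$, sectors are replaced by the \emph{$P$--sectors}
\[
\Pi_P(\theta,\alpha,r)=\{\xx\in D_r^d\mid P(\xx)\neq0,\ |\arg P(\xx)-\theta|<\alpha\}.
\]
Each point is taken together with a determination of $\arg P(\xx)$; this only matters when $\alpha>\pi$.

\begin{defi}\label{def}
A series $\hat f\in E[[\xx]]$ is \emph{$P$-$k$--summable in the direction $\theta$} if there are $\alpha>\pi/(2k)$, $r,C,A>0$, maps $f_n\in\OO_b(D_r^d,E)$ and a holomorphic map $f:\Pi_P(\theta,\alpha,r)\to E$ such that, for all $n\in\N$,
\begin{enumerate}
\item[(a)] $f_n\equiv\hat f \bmod P^nE[[\xx]]$ and $\|f_n(\xx)\|\leq CA^nn!^{1/k}$ on $D_r^d$;
\item[(b)] $\|f(\xx)-f_n(\xx)\|\leq CA^nn!^{1/k}|P(\xx)|^n$ on $\Pi_P(\theta,\alpha,r)$.
\end{enumerate}
It is \emph{$P$-$k$--summable} if this holds for all but finitely many $\theta$ modulo $2\pi$, again called singular directions. The space of such series is denoted by $E\{\xx\}^P_{1/k}$.
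\end{defi}

This is the definition of \cite[Definitions 3.1, 4.1 and 4.2]{CMS}, written on a subsector. There the coordinate hyperplanes are removed from the $P$--sectors. This makes no difference: $f$ is bounded, so it extends across them by Riemann's theorem, and (b) persists by continuity.

The next proposition is the link with one variable. Its proof uses the inequalities
\begin{equation}\label{fact}
\lceil m/\nu\rceil!^{\,\nu}\leq(m+\nu)!\leq2^{m+\nu}\,\nu!\,m!,\qquad m\geq0,\ \nu\geq1 .
\end{equation}

\begin{prop}\label{substitution}
Let $\hat f\in E\{\xx\}^P_{1/k}$, and let $\Phi$ be as in \eqref{Phi} with $\nu:=\nu_\gamma(P)<N$. Then $\hat f\circ\Phi\in B[[t]]$ is $k\nu$--summable. If $\hat f$ has no singular directions, neither has $\hat f\circ\Phi$.
\end{prop}

\begin{proof}
Since $N>\nu$, there is $\lambda\in\C\setminus\{0\}$ such that
\begin{equation}\label{leading}
P(\Phi(t,\yy))=\lambda t^\nu\bigl(1+O(t)\bigr)\qquad\text{uniformly for }\yy\in D_1^d.
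\end{equation}
It suffices to show that $\hat f\circ\Phi=\sum c_mt^m$ is $k\nu$--summable in the direction $\theta$ whenever $\hat f$ is $P$-$k$--summable in the direction $\theta'=\nu\theta+\arg\lambda$.

Take the data of Definition \ref{def} for $\theta'$ and fix $\alpha'$ with $\pi/(2k)<\alpha'<\alpha$. Put $S=S(\theta,\alpha'/\nu,\rho)$. By \eqref{leading}, if $\rho<1$ is small enough, then $\Phi$ maps $D_{2\rho}\times D_1^d$ into $D_r^d$ and $S\times D_1^d$ into $\Pi_P(\theta',\alpha,r)$, and $|P\circ\Phi|\leq2|\lambda||t|^\nu$ there. The maps $g_n=f_n\circ\Phi$ and $g=f\circ\Phi$ are holomorphic and bounded in $(t,\yy)$. Hence they are holomorphic $B$--valued maps on $D_{2\rho}$ and on $S$, respectively.

Given $m\in\N$, let $n=\lceil m/\nu\rceil$. By (a) and \eqref{leading}, $g_n\equiv\hat f\circ\Phi\bmod t^{\nu n}$, so the first $m$ Taylor coefficients of $g_n$ are $c_0,\dots,c_{m-1}$. We bound $g-g_n$ by (b), and the rest of the Taylor series of $g_n$ by (a) and Cauchy's inequalities on $D_{2\rho}$. For $t\in S$ this gives
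\[
\Bigl\|g(t)-\sum_{i<m}c_it^i\Bigr\|\leq CA^nn!^{1/k}\Bigl((2|\lambda|)^n+2(2\rho)^{-m}\Bigr)|t|^m .
\]
By $n\leq m$ and \eqref{fact}, the right side is at most $C_1A_1^m\,m!^{1/(k\nu)}|t|^m$, with $C_1,A_1$ independent of $m$. Since $\alpha'/\nu>\pi/(2k\nu)$, this is the required estimate.
\end{proof}

The last lemma of this section is known, see \cite[Section 4]{CMS}. It is needed only for the second assertion of Theorem \ref{main}, and we give a direct proof.

\begin{lema}\label{equivalent}
Equivalent couples define the same space of summable series.
\end{lema}

\begin{proof}
First, if (a) and (b) hold for $(f_n)$, then (b) holds for any other sequence $(\tilde f_n)$ satisfying (a), after changing $r,C,A$. To see this, choose linear coordinates in which $P$ is regular in $x_1$. By Weierstrass division with bounds \cite[Theorem 6.1.1]{H}, there are an arbitrarily small polydisk $\Delta$ and $K>0$ such that the quotient of any $h\in\OO_b(\Delta,\C)$ by $P$ is holomorphic on $\Delta$ and bounded by $K\sup_\Delta|h|$. If $P$ divides $h$ formally, the remainder vanishes, by uniqueness of formal division. Applying this $n$ times to the composites of $f_n-\tilde f_n$ with continuous linear forms on $E$, we get
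\[
\|f_n(\xx)-\tilde f_n(\xx)\|\leq K^n|P(\xx)|^n\sup\nolimits_\Delta\|f_n-\tilde f_n\|,\qquad\xx\in\Delta,
\]
which proves the claim.

It now suffices to compare $(P,1/k)$ with $(UP,1/k)$, for a unit $U$, and with $(P^p,p/k)$, for an integer $p\geq1$. Near $\00$, $|U|$ and $1/|U|$ are bounded and $\arg U$ is as close as we wish to $\arg U(\00)$. So passing from $P$ to $UP$ merely shifts the directions of summability by $\arg U(\00)$.

Next, $\Pi_{P^p}(p\theta,p\alpha,r)$ is the disjoint union of the $p$ sectors $\Pi_P(\theta+2\pi j/p,\alpha,r)$, $0\leq j<p$. Suppose that $\hat f$ is $P$-$k$--summable in these $p$ directions. By the claim, one sequence $(f_n)$ serves for all of them. Since $(pn)!\leq p^{pn}n!^p$, the sequence $(f_{pn})$ shows that $\hat f$ is $P^p$-$(k/p)$--summable in the direction $p\theta$. Conversely, if $(f_n)$ shows the latter, then by \eqref{fact} the sequence $(f_{\lceil n/p\rceil})$ shows $P$-$k$--summability in each of the $p$ directions. Thus one set of singular directions is finite if and only if the other is.
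\end{proof}

\section{Tauberian properties for $P$-$k$--summability}\label{tauberian}

We start from the classical theorem in one variable, due to Ramis. To leave nothing out we recall its usual proof, see \cite[Theorem 3.8.2]{RS}. It relies on the Borel--Laplace criterion \cite[Chapter 6]{Balser}, valid in any Banach space: $\sum c_mt^m$ is $k$--summable in the direction $\theta$ if and only if its Borel transform $G(\xi)=\sum c_m\xi^m/\Gamma(1+m/k)$ converges near $0$ and extends holomorphically to an unbounded sector around $\theta$, with a bound
\begin{equation}\label{growth}
\|G(\xi)\|\leq C\exp(A|\xi|^k).
\end{equation}

\begin{teor}\label{classical}
A $k$--summable series with coefficients in a Banach space converges if it has no singular directions, or if it is $s$--Gevrey for some $0\leq s<1/k$.
\end{teor}

\begin{proof}
In the first case \eqref{growth} holds around every direction. The same is true in the second case. Indeed, $G$ is then entire of order at most $\mu=(1/k-s)^{-1}\geq k$. Given $\theta$, choose $0<\delta<\pi/(2\mu)$ such that the directions $\theta\pm\delta$ are not singular. For large $L$, the map $G(\xi)\exp(-L(\xi e^{-i\theta})^k)$ is bounded on the rays $\arg\xi=\theta\pm\delta$. By the Phragm\'en--Lindel\"of principle it is bounded between them, which gives \eqref{growth} around $\theta$.

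By compactness of the circle, in both cases $G$ is entire and satisfies \eqref{growth} on $\C$. Cauchy's inequalities on $|\xi|^k=m$ give $\|c_m\|\leq Ce^{Am}m^{-m/k}\Gamma(1+m/k)$ for $m\geq1$, and this grows at most geometrically by Stirling's formula.
\end{proof}

We can now prove Theorems 5.2 and 5.5 of \cite{CMS}.

\begin{teor}\label{nosing}
A $P$-$k$--summable series without singular directions is convergent.
\end{teor}

\begin{proof}
Let $\hat f$ be such a series. Take a line $\gamma$ with $\nu_\gamma(P)<\infty$, and $N>\nu_\gamma(P)$. By Proposition \ref{substitution} and Theorem \ref{classical}, $\hat f\circ\Phi$ converges. By Lemma \ref{convergence}, so does $\hat f$.
\end{proof}

\begin{teor}\label{main}
Let $(P_j,1/k_j)$, $j=1,\dots,n$, be pairwise inequivalent couples, and let $\hat f_j\in E\{\xx\}^{P_j}_{1/k_j}$. If $\hat f_1+\dots+\hat f_n$ is zero, or more generally convergent, then every $\hat f_j$ is convergent.

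Moreover, for $E\neq\{0\}$ and any two couples, $E\{\xx\}^{P}_{1/k}=E\{\xx\}^{Q}_{1/l}$ if and only if $(P,1/k)\sim(Q,1/l)$.
\end{teor}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $n\geq2$, take the curve $\gamma$ of Lemma \ref{separate}, an integer $N>\max_j\nu_\gamma(P_j)$, and the corresponding $\Phi$. By Proposition \ref{substitution}, $\hat f_j\circ\Phi\in B[[t]]$ is $\kappa_j$--summable, where $\kappa_j=k_j\nu_\gamma(P_j)$. Put
\[
\kappa=\min_j\kappa_j,\qquad I=\{j\mid\kappa_j=\kappa\},\qquad\hat h=\sum_{j\in I}\hat f_j .
\]
Since $\kappa_1\neq\kappa_2$, both $I$ and its complement are nonempty.

The series $\hat h\circ\Phi$ is $\kappa$--summable. It also differs from $-\sum_{j\notin I}\hat f_j\circ\Phi$ by a convergent series, so it is $s$--Gevrey with $s=\max_{j\notin I}1/\kappa_j<1/\kappa$. By Theorem \ref{classical} it converges, and by Lemma \ref{convergence} so does $\hat h$. Thus $\sum_{j\in I}\hat f_j$ and $\sum_{j\notin I}\hat f_j$ both converge. Each of these sums has fewer than $n$ terms, and the induction hypothesis proves the first assertion.

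For the second assertion, one implication is Lemma \ref{equivalent}. For the other, consider $\hat u(t)=\sum_{m\geq0}\Gamma(1+m/k)t^m$. Its Borel transform is $1/(1-\xi)$, so it is $k$--summable. Fix $v\in E\setminus\{0\}$ and let $\hat f=\hat u(P)v$. Composing the sums and the partial sums of $\hat u$ with $P$ shows that $\hat f\in E\{\xx\}^P_{1/k}$. On a generic line, reparametrized so that $P(\gamma(t))=t^\nu$, we have $\hat f(\gamma(t))=\hat u(t^\nu)v$. Hence $\hat f$ diverges. If the two spaces are equal, then $-\hat f\in E\{\xx\}^Q_{1/l}$, and the first assertion applied to $\hat f+(-\hat f)=0$ shows that the couples must be equivalent.
\end{proof}

\begin{nota}
The radius $r$ in Definition \ref{def} may tend to $0$ as $\theta$ approaches a singular direction. As explained in \cite[Section 5]{CMS}, this prevents a direct application of Theorem \ref{classical} to the expansion of $\hat f$ in powers of $P$, because no single Banach space of coefficients serves for all directions. The substitution \eqref{Phi} removes this obstacle. A smaller $r$ only requires a smaller radius $\rho$ in the variable $t$, and the space $B$ stays the same.
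\end{nota}

\begin{eje}
Lines do not suffice in Lemma \ref{separate}. The germs $P_1=x_2^2-x_1^3$ and $P_2=x_2^2+x_1^3$ have the same order along every line. Along $\gamma(t)=(t^2,t^3+t^4)$ their orders are $7$ and $6$. A series that is both $P_1$-$1$--summable and $P_2$-$1$--summable therefore becomes $7$--summable and $6$--summable under
\[
x_1=t^2+t^8y_1,\qquad x_2=t^3+t^4+t^8y_2,
\]
and so it converges.
\end{eje}

\end{document}
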